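# Parametrization-free predictions of the multi-Pomeron eikonal approximation for the high-energy elastic diffractive scattering of nucleons

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the Regge-eikonal scheme with nonlinear Pomeron trajectories makes quantitative predictions without any choice of test functions. The results hold for any number of Pomerons, any Herglotz trajectories with $1\le\alpha(-\infty)\le\alpha(0)<2$, and any completely monotone couplings. In this class the inelastic cross-section is an exactly convex function of $\sqrt{\ln s}$, and the exponent $1/2$ cannot be increased. Exact lower bounds on the energy-averaged real part of the forward amplitude are also derived. The predictions are compared with the Tevatron and LHC data.

## 1. Introduction

QCD does not yet provide the Regge trajectories and Reggeon couplings which govern the elastic diffractive scattering (EDS) of nucleons. Every Reggeon model therefore combines physical hypotheses with guessed functions of the transferred momentum. When such a model succeeds or fails, it is hard to tell which ingredient is responsible.

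The two-Pomeron eikonal approximation of Godizov [1] is a clear example. Its distinctive hypothesis is that the soft Pomeron (SP) trajectory is nonlinear and tends to unity as $t\to-\infty$ [2]. With a flat hard Pomeron (HP) and six fitted parameters, it describes the main features of the data from 546 GeV to 13 TeV. However, its prediction for the forward real-to-imaginary ratio at 13 TeV is $\rho=0.125$, and a later version gives 0.129 [3]. TOTEM finds $0.09$–$0.10$ with an error of $0.01$ [4], and ATLAS finds $0.098\pm0.011$ [5]. A fit cannot tell us whether more flexible functions would remove this difference.

The same limitation applies to the COMPETE analysis [6] and to modern eikonal fits [7, 8], which examine finitely many functional forms. The closest parameter-free results known to us are those of Li [9], who bounds the dip observables for an opacity of fixed shape with one transverse scale. They do not cover [1], where the shape evolves with energy.

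The aim of this paper is to extend the predictions of [1] from one fitted amplitude to an infinite-dimensional class. The number of Pomerons, their intercepts and all the shapes are left free. We obtain inequalities between observables at different energies which no refitting within the class can evade.

## 2. The model

### 2.1. The strong interaction subamplitude

We use the normalization of [1] and put $y=-t$, $x=b^2$, $Y=\ln(s/2s_0)$, with $s_0=1$ GeV$^2$:

$$
T_N(s,t)=2\pi i s\int_0^\infty dx\,J_0(\sqrt{xy})\,(1-S),\qquad S=e^{2i\delta_N(s,b)},
$$

$$
\delta_N(s,b)=\frac1{16\pi s}\sum_{k=1}^n\int_0^\infty dy\,J_0(\sqrt{xy})\left(i+\tan\frac{\pi a_k}{2}\right)\beta_k\left(\frac{s}{2s_0}\right)^{1+a_k}. \tag{1}
$$

Here $a_k(y)=\alpha_k(-y)-1$, and $0<\Delta_k\equiv a_k(0)<1$.

A function $f(y)$ is *completely monotone* (CM) if $(-1)^jf^{(j)}\ge0$ for all $j\ge0$ and $y>0$. Exponentials and dipoles are CM, and so are positive sums and products of CM functions. We assume that each term of (1) is of one of two kinds.

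* **A moving Pomeron** has the residue $\beta=\pi\alpha'(t)\,g^2$, with $g^2$ bounded and CM. Its trajectory obeys a dispersion relation with a positive measure $\mu$:
$$
a(y)=a_\infty+\int_{t_0}^\infty\frac{d\mu(\tau)}{\tau+y},\qquad a_\infty\ge0,\quad t_0>0. \tag{2}
$$
* **A flat Pomeron** has constant $a$ and a bounded, integrable, CM residue $\beta$.

Equation (2) combines the usual Herglotz property [2, 10] with the hypothesis $\alpha(-\infty)\ge1$. The SP of [1] has $a_\infty=0$, a measure $\mu$ concentrated at one point, and a dipole coupling. Its HP is flat, with an exponential residue. The class also contains trajectories with the true two-pion cut and no poles on the physical sheet.

We need three standard facts from [11]. A *Bernstein function* is a positive function whose derivative is CM.

1. A function is CM if and only if it is the Laplace transform of a positive measure (Theorem 1.4).
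2. A CM function of a Bernstein function is CM (Chapter 3).
3. If $a$ has the form (2), then $1/a$ is a Bernstein function (Theorem 7.3).

For complex $\zeta$ define

$$
\Omega(\zeta,x)=\frac1{16\pi s_0}\sum_k\int_0^\infty dy\,J_0(\sqrt{xy})\,\frac{\beta_k\,e^{a_k\zeta}}{\cos(\pi a_k/2)}. \tag{3}
$$

Then $S=\exp[-\Omega(Y-i\pi/2,x)]$. The opacity $\Omega_R(Y,x)\equiv-\ln|S|$ is given by (3) at $\zeta=Y$ with the cosine omitted.

**Proposition 1.** *There is a positive, energy-independent measure $M$ on $\{c\in\mathbb R,\ V>0\}$ such that*

$$
\Omega(\zeta,x)=\int dM(c,V)\,\cosh\!\big(c\sqrt\zeta\big)\,\frac{e^{-x/4V}}{V}. \tag{4}
$$

*The same representation, with another positive measure, holds for $\Omega_R$.*

*Proof.* It suffices to treat one term. The Gaussian (Hubbard–Stratonovich) identity gives

$$
\beta\,e^{a\zeta}=\int_{-\infty}^\infty dc\,\cosh\!\big(c\sqrt\zeta\big)\,h_c(y),\qquad h_c=\frac{\beta}{\sqrt{4\pi a}}\,e^{-c^2/4a}.
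$$

For a flat Pomeron $h_c$ is CM because $\beta$ is. For a moving Pomeron put $\varphi=1/a$. Since $\alpha'(t)=\varphi'(y)/\varphi^2$,

$$
h_c=\frac{\sqrt\pi}{2}\;g^2\cdot\varphi'\cdot\left(\varphi^{-3/2}e^{-c^2\varphi/4}\right). \tag{5}
$$

The factor $g^2$ is CM by assumption, $\varphi'$ by fact 3, and the bracket by facts 2 and 3. Hence $h_c$ is CM. So is $1/\cos(\pi a/2)$, which is a convergent series in the CM function $a<1$ with non-negative coefficients.

By fact 1, both $h_c$ and $h_c/\cos(\pi a/2)$ are positive superpositions of the functions $e^{-Vy}$. The point $V=0$ carries no weight, since $\int h_c\,dc=\beta$ is integrable in $y$. Now use $\int_0^\infty dy\,J_0(\sqrt{xy})\,e^{-Vy}=e^{-x/4V}/V$. The integrations can be interchanged because $|J_0|\le1$ and $|\cosh(c\sqrt\zeta)|\le\cosh(c\,{\rm Re}\sqrt\zeta)$. ∎

Two consequences are immediate for all $Y\ge0$.

* The unitarity condition $|S|\le1$ holds at every impact parameter. A Gaussian eikonal with a linear trajectory and a complex Regge slope violates it at large $b$ [9].
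* The inelastic profile $1-|S|^2$ decreases with $b$. If the central hollow suggested in [12] is confirmed, the whole class is excluded.

### 2.2. The inelastic cross-section

Put $z=\sqrt Y$. Let $\omega(z,x)$ stand for either $\Omega(z^2,x)$ or $\Omega_R(z^2,x)$, and define

$$
G(z,v)=2\pi\int_0^\infty dx\,\big[1-\exp(-e^{v}\omega(z,x))\big]. \tag{6}
$$

**Theorem 2.** *The function $G$ is jointly convex in $(z,v)$. In particular, $\sigma_{inel}$ is convex in $\sqrt Y$: for $0\le z_1<z_2$ and $z_1\le z\le z_2$,*

$$
\sigma_{inel}(z)\le\sigma_{inel}(z_1)+\frac{z-z_1}{z_2-z_1}\,\big[\sigma_{inel}(z_2)-\sigma_{inel}(z_1)\big], \tag{7}
$$

*and the opposite inequality holds for $z\ge z_2$.*

*Proof.* By (4), $\omega$ is a positive superposition of exponentials of linear functions of $(z,x)$. Hölder's inequality shows that $\ln\omega$ is jointly convex. Also, $\omega$ decreases to zero as $x\to\infty$. Introduce the squared radius at which the opacity falls to a given level,

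$$
X(z,w)=\min\{x\ge0:\ \ln\omega(z,x)\le w\}.
$$

The epigraph of $X$ is the set $\{(z,w,x):x\ge0,\ \ln\omega(z,x)\le w\}$, which is convex. Thus $X$ is jointly convex.

With $p(w)=\exp(w-e^w)$ we have $1-\exp(-e^v\omega)=\int_{-\infty}^{v+\ln\omega}p(w)\,dw$. Integrating over $x$ first,

$$
G(z,v)=2\pi\int_{-\infty}^\infty dw\,p(w)\,X(z,w-v).
$$

This is a positive superposition of convex functions. Finally, for $\omega=\Omega_R$ we have $\sigma_{inel}=\pi\int dx\,(1-|S|^2)=G(z,\ln2)/2$. ∎

No real part has been neglected in (7), and no asymptotic limit has been taken. The variable $\sqrt Y$ is also the best possible power of $Y$.

**Proposition 3.** *For any $\gamma>1/2$ and any three distinct energies with $Y\ge0$, some member of the class violates the analogue of (7) with $z=Y^\gamma$.*

*Proof.* Take one Pomeron with $a=\Delta/(1+y/\tau)$ and constant $g$, and measure $b$ in units of $\tau^{-1/2}$. Expand $e^{aY}$ in powers of $Y$ and use $(1+u)^{-j-2}=\int_0^\infty dV\,V^{j+1}e^{-V(1+u)}/(j+1)!$. This gives

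$$
\Omega_R=e^h\int_0^\infty dV\,e^{-V-b^2/4V}\,W(\Delta YV),\qquad W(u)=\sum_{j\ge0}\frac{u^j}{j!\,(j+1)!}=\frac{I_1(2\sqrt u)}{\sqrt u},
$$

where $e^h=g^2\Delta/16s_0$. The Bessel function obeys ${\rm const}\cdot(1+u)^{-3/4}e^{2\sqrt u}\le W(u)\le e^{2\sqrt u}$.

Put $V=r^2$ and $r_0=\sqrt{b/2}$, so that $V+b^2/4V=b+(r-r_0^2/r)^2$. The last square is at least $(r-r_0)^2$ for all $r>0$, and at most 4 for $r_0\le r\le r_0+1$. These estimates bound the integral from above and below. At fixed $Y$ and $b\to\infty$ they yield

$$
\ln\Omega_R=h-b+\sqrt{2\Delta Yb}+O(\ln b),
$$

with a remainder independent of $h$.

Now let $h\to\infty$ and $R=h+\sqrt{2\Delta Yh}$. For a large enough constant $A$, we have $\Omega_R\ge h^2$ at $b\le R-A\ln h$, while the integral of $\Omega_R\,dx$ over $b\ge R+A\ln h$ is $O(1)$. Therefore

$$
\sigma_{inel}=\pi h^2+2\pi\sqrt{2\Delta}\;h^{3/2}\sqrt Y+O(h\ln h).
$$

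The leading energy-dependent term is strictly concave in $Y^\gamma$ when $\gamma>1/2$. ∎

### 2.3. The real part of the forward amplitude

Convexity bounds a derivative from below, and $\rho\,\sigma_{tot}\approx\frac\pi2\,d\sigma_{tot}/dY$ [13]. To make this argument exact we use energy averages, in the spirit of Khuri and Kinoshita [14]:

$$
\langle f\rangle=\int_{-\infty}^\infty\frac{f(Y+u)\,du}{\pi\cosh u},\qquad \overline f=\int_{-\infty}^\infty\frac{f(Y+u)\,du}{2\cosh^2u}. \tag{8}
$$

Both kernels are normalized to unity, and the observables are defined by (1) for all real $Y$. Let

$$
\sigma_R=\int dt\,\frac{({\rm Re}\,T_N)^2}{16\pi s^2}=\pi\int dx\,({\rm Im}\,S)^2
$$

be the contribution of the real part to $\sigma_{el}$. For $\kappa>0$ put $F_\kappa(\zeta)=2\pi\int dx\,(1-e^{-\kappa\Omega(\zeta,x)})$.

**Lemma 4.** *For real $Y$,*

$$
F_1=\langle\sigma_{tot}\rangle,\qquad \frac\pi2F_1'=\overline{\rho\,\sigma_{tot}},\qquad F_2=2\langle\sigma_{inel}+2\sigma_R\rangle. \tag{9}
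$$

*Proof.* Consider the strip $|{\rm Im}\,\zeta|\le\pi/2$ and write $Y_+=\max({\rm Re}\,\zeta,0)$. In the strip, $({\rm Re}\sqrt\zeta)^2=(|\zeta|+{\rm Re}\,\zeta)/2\le Y_++\pi/4$. By (4),

$$
|\Omega(\zeta,x)|\le\Omega(Y_++\pi/4,\,x).
$$

Both the maximum and the integral over $x$ of the right side are $O(e^{\Delta Y_+})$, where $\Delta=\max_k\Delta_k<1$.

On the edges of the strip ${\rm Re}\,\Omega=\Omega_R$, which is positive for $Y\ge0$ and uniformly bounded for $Y\le0$. Since $\Delta<1$, the Phragmén–Lindelöf theorem applies to $e^{-\Omega}$. It gives ${\rm Re}\,\Omega\ge-C$ throughout the strip, with $C\ge0$ independent of $x$. Hence $|1-e^{-\kappa\Omega}|\le\kappa e^{\kappa C}|\Omega|$. So $F_\kappa$ is analytic in the strip, continuous up to its edges, and $O(e^{\Delta Y_+})$.

Integrate $F_\kappa(Y+w)/\sinh w$ and $F_\kappa(Y+w)/\sinh^2w$ around the strip. As $F_\kappa$ is real on the real axis, the residues at $w=0$ give

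$$
F_\kappa(Y)=\int\frac{{\rm Re}\,F_\kappa(Y+u-i\pi/2)}{\pi\cosh u}\,du,\qquad F_\kappa'(Y)=-\int\frac{{\rm Im}\,F_\kappa(Y+u-i\pi/2)}{\pi\cosh^2u}\,du.
$$

On the lower edge, $F_1=\sigma_{tot}(1-i\rho)$ and ${\rm Re}\,F_2=2\pi\int dx\,{\rm Re}(1-S^2)=2\sigma_{inel}+4\sigma_R$. ∎

Let the subscripts 1 and 2 on an average refer to energies with $0\le Y_1<Y_2$. Define

$$
K=\frac{\pi}{4\sqrt{Y_2}\,\big(\sqrt{Y_2}-\sqrt{Y_1}\big)},\qquad \eta(Z)=\frac{{\rm Ein}\,Z-1+e^{-Z}}{2\,{\rm Ein}\,Z-{\rm Ein}\,2Z},
$$

where ${\rm Ein}\,Z=\int_0^Z(1-e^{-u})\,du/u$.

**Theorem 5.** *Every member of the class satisfies*

$$
\big(\overline{\rho\,\sigma_{tot}}\big)_2\ \ge\ K\,\big\{\langle\sigma_{tot}\rangle_2-\langle\sigma_{tot}\rangle_1\big\}. \tag{10}
$$

*If the central opacity obeys $\Omega(Y_2,0)\le Z$, then also*

$$
\big(\overline{\rho\,\sigma_{tot}}\big)_2\ \ge\ K\,\big\{(1+\ln2)\langle\sigma_{tot}\rangle_2-2\eta(Z)\ln2\;\langle\sigma_{el}-2\sigma_R\rangle_2-2\langle\sigma_{inel}+2\sigma_R\rangle_1\big\}. \tag{11}
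$$

*Proof.* Apply Theorem 2 to $\omega=\Omega$, so that $G(z,v)=F_{e^v}(z^2)$. The function $G$ lies above its tangent plane at $(z_2,0)$. Hence, for every $v$,

$$
(z_2-z_1)\,\partial_zG(z_2,0)\ \ge\ G(z_2,0)+v\,\partial_vG(z_2,0)-G(z_1,v). \tag{12}
$$

By (9), the left side equals $\big(\overline{\rho\,\sigma_{tot}}\big)_2/K$. The choice $v=0$ gives (10).

For (11) choose $v=\ln2$, so that $G(z_1,v)=F_2(Y_1)$. It remains to bound $\partial_vG(z_2,0)=2\pi\int dx\,\Omega e^{-\Omega}$ from below. With $\Gamma=1-e^{-\Omega(Y_2,x)}$,

$$
\Omega e^{-\Omega}=\Gamma-\Gamma^2q,\qquad q=\sum_{j\ge2}\frac{\Gamma^{j-2}}{j(j-1)}.
$$

Change the variable from $x$ to $w=\ln\Omega$, and write $|dx|=\lambda(w)\,dw$. Since $\ln\Omega$ is convex and decreasing in $x$, the function $\lambda$ is non-increasing. It remains so when extended by zero up to $w=\ln Z$. The function $q$ increases with $w$. Chebyshev's integral inequality for the measure $\Gamma^2dw$ on $(-\infty,\ln Z)$ therefore gives

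$$
\frac{\int q\,\lambda\,\Gamma^2dw}{\int\lambda\,\Gamma^2dw}\ \le\ \frac{\int q\,\Gamma^2dw}{\int\Gamma^2dw}=\eta(Z).
$$

Because $2\pi\int\Gamma^2dx=2F_1-F_2$, we obtain

$$
\partial_vG(z_2,0)\ \ge\ F_1-\eta\,(2F_1-F_2)=\langle\sigma_{tot}\rangle_2-2\eta\,\langle\sigma_{el}-2\sigma_R\rangle_2 .
$$

Substitution into (12) proves (11). ∎

Inequality (10) is linear in the amplitude. It thus extends to multichannel (Good–Walker) models with constant weights, provided each eigenchannel belongs to the class.

### 2.4. The role of electromagnetic interaction

The bounds concern $T_N$, so they must be compared with values of $\rho$ from which Coulomb effects have been removed. In [1] the Coulomb and strong amplitudes are added with no relative phase. In the standard treatment [15], the $pp$ interference term is proportional to $\rho+\alpha_e\phi$, where

$$
\phi\approx-\gamma_E-\ln\left[\left(\frac B2+\frac{4}{0.71\ {\rm GeV}^2}\right)|t|\right].
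$$

For the measured slope $B=20.4$ GeV$^{-2}$ [16] and $|t|=10^{-3}$ GeV$^2$, this gives $\alpha_e\phi\approx0.026$. At this $t$, the value $\rho=0.125$ without the phase imitates $\rho\approx0.10$ with it. The good description of the interference region in [1] therefore does not remove the difference noted in the Introduction.

We use the values published in [4, 5], which include the phase. Their extraction has been disputed in [17].

## 3. Verification of the predictions

### 3.1. The convexity law *versus* the experimental data

We take $\sqrt{s_1}=546$ GeV and $\sqrt{s_2}=13$ TeV. Then $z_1=3.4514$, $z_2=4.2723$ and $K=0.2240$. The amplitude is $C$-even, so $\bar pp$ and $pp$ data can be combined. The inputs are listed in Table 1.

| | $\sigma_{tot}$, mb | $\sigma_{el}$, mb | $\sigma_{inel}$, mb |
|---|---|---|---|
| CDF, 546 GeV [18] | 61.26 ± 0.93 | 12.87 ± 0.30 | 48.4 ± 1.0 |
| TOTEM, 13 TeV [16] | 110.6 ± 3.4 | 31.0 ± 1.7 | 79.5 ± 1.8 |
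| ATLAS, 13 TeV [5] | 104.7 ± 1.1 | 27.3 ± 1.1 | 77.4 ± 1.1 |

*Table 1. The experimental inputs.*

The two LHC experiments differ in normalization and are treated separately. Errors are propagated in quadrature, with correlations ignored. Inequality (7) then gives Table 2.

| $\sqrt s$, TeV | Bound (TOTEM input) | TOTEM data [19] | Bound (ATLAS input) | ATLAS data [20] |
|---|---|---|---|---|
| 2.76 | ≤ 65.1 ± 1.1 | 62.8 ± 2.9 | ≤ 64.0 ± 0.8 | |
| 7 | ≤ 73.9 ± 1.5 | 72.9 ± 1.5 | ≤ 72.2 ± 0.9 | 71.3 ± 0.9 |
| 8 | ≤ 75.1 ± 1.6 | 74.7 ± 1.7 | ≤ 73.3 ± 1.0 | 71.7 ± 0.7 |
| 27 | ≥ 85.9 ± 2.2 | | ≥ 83.3 ± 1.3 | |
| 100 | ≥ 96.7 ± 2.8 | | ≥ 93.4 ± 1.8 | |

*Table 2. The bounds on $\sigma_{inel}$, in mb, valid for the entire class.*

All five central values obey their bounds and lie within 4% of them. So the class is quite restrictive despite its functional freedom. The last two rows are predictions for future colliders.

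### 3.2. The lower bound on $\rho$

To choose $Z$, consider first the model [1]. In (3) use $g(t)\le g(0)$ and $\int dy\,\alpha'e^{aY}=(e^{\Delta Y}-1)/Y$. This gives

$$
\Omega(Y,0)\le\frac{g_{\rm SP}^2(0)\,(e^{\Delta_{\rm SP}Y}-1)}{16s_0Y\cos(\pi\Delta_{\rm SP}/2)}+\frac{\beta_{\rm HP}(0)\,e^{\Delta_{\rm HP}Y}}{16\pi s_0\,b_{\rm HP}\cos(\pi\Delta_{\rm HP}/2)},
$$

where $b_{\rm HP}$ is the slope of the HP residue. At 13 TeV the right side equals 4.6 and 4.9 for the two parameter sets of [1]. Thus $Z=5$ covers both.

Theorem 5 is exact, but its numerical evaluation needs two approximations.

1. We replace the averages (8) by local values. The leading correction to $\langle\sigma\rangle$ is $(\pi^2/8)\,d^2\sigma/dY^2$. For the usual $\ln^2s$ fits of $\sigma_{tot}$ [6] this is about 0.7 mb, and it largely cancels between the two energies.
2. We drop $\sigma_R\sim\rho^2\sigma_{el}$. Its two contributions to the braces in (11) are about 1 mb each and have opposite signs.

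A change of 1 mb inside the braces shifts the bound on $\rho$ by 0.002. The results are given in Table 3.

| Central opacity | $\eta$ | TOTEM input | ATLAS input |
|---|---|---|---|
| unrestricted, Eq. (10) | | 0.100 ± 0.004 | 0.093 ± 0.002 |
| ≤ 10 | 0.860 | 0.108 ± 0.010 | 0.103 ± 0.006 |
| ≤ 5 | 0.799 | 0.114 ± 0.010 | 0.107 ± 0.006 |
| ≤ 3.5 | 0.754 | 0.118 ± 0.010 | 0.111 ± 0.006 |

*Table 3. The lower bounds on $\rho$ at 13 TeV, in the approximations above.*

With the TOTEM input and $Z=5$, the bound is within 10% of the value 0.125 predicted in [1]. The large $\rho$ of that model is therefore mostly a consequence of its general hypotheses. At fixed cross-sections and central opacity up to 5, neither new test functions nor extra Pomerons can bring it down to 0.10.

The measured values lie 0.8 to 1.7 standard deviations below the $Z=5$ bounds. Present data thus do not exclude the class, and we claim no evidence for the Odderon.

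## 4. Conclusion

The predictive content of the two-Pomeron eikonal approximation has been extended to all eikonals (1) with trajectories (2) and CM couplings. Every such amplitude is unitary at all impact parameters for $s\ge2s_0$. Its inelastic cross-section is convex in $\sqrt{\ln(s/2s_0)}$, with an optimal exponent, and its real part obeys (10) and (11).

We have not refitted the angular distributions, and the bounds do not address the dip region. Complete monotonicity of the couplings at the scale $s_0$ is a hypothesis, not a consequence of QCD. The dependence on that scale is weak: raising $s_0$ tenfold lowers $K$ by 2%.

A significant violation of (7) or (10) could not be blamed on stiff parametrizations. It would require physics outside the class, such as an Odderon, a trajectory which falls below unity, a coupling which is not CM, or non-eikonal corrections.
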